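\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ellzero}{\mathbf{0}}
\newcommand{\hens}{^{\mathrm{H}}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}

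\title{Hilbert's Tenth Problem for function fields\\ over valued fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a valued field $K$ of residue characteristic zero whose value group is not
$2$-divisible. Suppose that the residue field and some maximal subfield of the valuation
ring have the same finite $2$-cohomological dimension. Demeyer proved that the function
field of every curve over $K$ then carries a diophantine model of $\Z$.
We give a short proof of this theorem. A genus count modulo one prime replaces
Moret-Bailly's theorem on ranks of quadratic twists, and the definition of multiplication
is verified at a single Gauss valuation.
\end{abstract}

\section{Introduction}

Hilbert's Tenth Problem (HTP) for a ring asks whether the solvability of polynomial
equations in that ring can be decided by an algorithm. The coefficients are taken from a
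fixed finitely generated subring or subfield. For $\Z$ the answer is no, by the theorem of
Davis, Putnam, Robinson and Matiyasevich (see \cite{Mat}). The answer is therefore also no
for every field over which $\Z$ has a diophantine model.

For function fields of characteristic zero, such models come from elliptic curves.
Denef used a quadratic twist of rank one to treat rational function fields over real fields
(see \cite{Den}). Kim and Roush combined two such twists with a quadratic form to treat
$\C(Z_1,Z_2)$ (see \cite{KR}). Moret-Bailly showed how to keep the rank equal to one over
the function field of an arbitrary curve (see \cite{MB}). With this result, Eisentr\"ager
extended the theorem of Kim and Roush to complex varieties of dimension at least $2$
(see \cite{Eis}), and Demeyer extended it to function fields over valued fields
(see \cite{Dem}).

More recently, Becher, Daans and Dittmann \cite{BDD} and Daans \cite{Daa} used
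local-global principles from patching to define valuation rings in function fields over
large fields. In characteristic zero, undecidability then follows by the method of Denef
and Moret-Bailly. This covers base fields such as $\C((T))$, but the base field in
Demeyer's theorem need not be large.

This paper reproves both versions of Demeyer's theorem in full
(Main Theorems~\ref{main1} and~\ref{main2}). Two steps are done differently.
\begin{enumerate}
\item \emph{Rank one.} In \cite{Dem} this is obtained by adapting the main theorem of
\cite{MB}, whose proof uses pencils of Jacobians, Noot's specialisation theorem and Hilbert
irreducibility. We use none of these, nor Denef's computation of the rank. Instead we let
the elliptic curve depend on the function field. It has multiplicative reduction at a large
prime $p$, and the Riemann--Hurwitz formula shows that the relevant Jacobian has toric rank
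at most one at $p$. The resulting Theorem~\ref{rankone} says less than Moret-Bailly's
theorem, but it is enough.
\item \emph{Multiplication.} In \cite{Dem} a separate place is constructed for every odd
integer, and its ramification and residue field are followed through a tower of
extensions. We use one Gauss valuation, at which both of our points lie in the formal
group. Their linear combinations then become linear polynomials over the residue field.
\end{enumerate}

The framework is inherited. The use of two points and of $\Z\times\Z$ is due to Kim and
Roush (see also \cite{PZ,Eis}), and reading off an integer from a leading coefficient goes
back to Denef. Odd degrees and Springer's Theorem are used for the same purpose in
\cite{MB} and \cite{Dem}. From \cite{Dem} we take the Pfister form \eqref{pfister}, the
functions $A$ and $B$ (slightly simplified), and the translation of the cohomological
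hypothesis by means of the Milnor Conjectures. That translation is needed only in
Section~\ref{sec-cond}. No result from the papers on function fields mentioned above is
assumed.

\section{Preliminaries}

All curves are smooth, projective and geometrically connected, unless they occur as special
fibres. The genus of $C$ is written $g(C)$.

\subsection{Diophantine sets and diophantine models}\label{sec-dioph}

\begin{define}
Let $L$ be a field. A subset of $L^n$ is \emph{diophantine} if it is the projection of the
zero set in $L^{n+m}$ of a polynomial over $L$. A \emph{diophantine model} of $\Z$ over $L$
is an injection $\Z\to L^n$ under which $\Z$ and the graphs of addition and multiplication
have diophantine images.
\end{define}

A model involves three polynomials, so its coefficients always lie in a finitely generated
subfield of $L$.

The function field $K(C)$ of a curve contains a non-square $\nu$. Two equations $f=g=0$ can
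therefore be merged into $f^2-\nu g^2=0$, and every existentially definable set is
diophantine. If $L/K(C)$ is finite, a basis identifies $L$ with a power of $K(C)$. The
field operations of $L$ and the subfield $K(C)$ are then diophantine over $K(C)$. In
particular, a diophantine model of $\Z$ over $L$ yields one over $K(C)$.

\subsection{Valuations and quadratic forms}

Valuations are Krull valuations; see \cite{EP} for the following facts. A valuation on $K$
with value group $\Gamma$ and residue field $k$ has a \emph{Gauss extension} to $K(z)$,
which gives a polynomial the least value of its coefficients. Its value group is $\Gamma$
and its residue field is $k(z)$. Passing to the henselisation changes neither the value
group nor the residue field. We call the elements of $\Gamma\setminus2\Gamma$ \emph{odd}.

We write $\form{a_1,\dots,a_n}$ for the form $\sum a_ix_i^2$. An \emph{$n$-fold Pfister
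form} is a product $\form{1,a_1}\otimes\dots\otimes\form{1,a_n}$ with all $a_i\ne0$; it has
dimension $2^n$. \emph{Springer's Theorem} states that an anisotropic form stays
anisotropic over every extension of odd degree (see \cite[VII.2.7]{Lam}). The next lemma is
also classical.

\begin{lemma}\label{residue}
Let $w$ be a valuation on a field, and let $Q$ be a diagonal form with unit coefficients
which is anisotropic over the residue field. If $w(t)$ is odd, then $\form{1,t}\otimes Q$
is anisotropic.
\end{lemma}

\begin{proof}
For a vector $x\neq0$, division by a coordinate of least value shows that
$w(Q(x))=2\min_i w(x_i)$. So $Q(x)$ is non-zero and its value is not odd. Hence
$Q(x)+tQ(x')=0$ forces $x=x'=0$.
\end{proof}

\section{Elliptic curves over function fields}

\subsection{Toric rank}

Let $M$ be a finite extension of $\Q_p$. For an abelian variety $J$ over $M$, let $\TT(J)$
be the maximal torus in the geometric special fibre of its N\'eron model. By the N\'eron
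mapping property, $\TT$ is an additive functor. We recall two standard estimates.

\begin{lemma}\label{toric}
Let $D$ be a curve over $M$ with a rational point, and let $J$ be its Jacobian.
\begin{enumerate}[(a)]
\item If $E/M$ is an elliptic curve with multiplicative reduction, then $\Hom_M(J,E)$ has
rank at most $\dim\TT(J)$.
\item Let $D_1,D_2$ be the normalisations of two distinct irreducible components of the
geometric special fibre of a regular projective model of $D$. Then
\[ \dim\TT(J)\le g(D)-g(D_1)-g(D_2). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\phi:J\to E$ is non-zero, Poincar\'e reducibility gives $\psi:E\to J$ with
$\phi\psi=[n]$ for some $n\ne0$. Since $[n]$ is non-zero on $\TT(E)=\Gm$, we get
$\TT(\phi)\neq0$. Thus $\Hom_M(J,E)$ embeds in the character group of $\TT(J)$.

(b) By Raynaud's theorem, the identity component of the special fibre of the N\'eron model
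is $\Pic^0$ of the special fibre of the regular model
(see \cite[9.5, Theorem~4]{BLR}). This group has dimension $g(D)$ and maps onto
$\Pic^0(D_1)\times\Pic^0(D_2)$ (see \cite[9.2]{BLR}). The target is an abelian variety, so
$\TT(J)$ lies in the kernel.
\end{proof}

\subsection{A twist of rank one}

For an odd prime $p$, consider the following elliptic curve over $\Q$, with neutral element
$\ellzero$:
\begin{equation}\label{curve}
 E:\ Y^2=f(X):=X(X-1)(X-1/p).
\end{equation}
Its $j$-invariant $2^8(p^2-p+1)^3/(p^2(p-1)^2)$ is not $p$-integral, so $E$ has
multiplicative reduction over a finite extension of $\Q_p$ (see \cite[VII.5]{Sil}).

\begin{theorem}\label{rankone}
Let $C$ be a curve over a field $K$ of characteristic zero. Suppose that $A\in K(C)$ has a
single pole $c\in C(K)$, of odd order $d$. With $E$ as in \eqref{curve}, put
$P=(A,\sqrt{f(A)})$ and
\[
 \Lambda_A=\{\ellzero\}\cup
 \big\{(X,Y\sqrt{f(A)})\ \big|\ X,Y\in K(C),\ f(A)Y^2=f(X)\big\}.
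\]
For all but finitely many $p$, there is an integer $N\geq1$ such that
$N\Lambda_A\subseteq\Z P$.
\end{theorem}

\begin{proof}
We may take $K$ algebraically closed. Let $D\to C$ be the double cover obtained by
adjoining $\sqrt{f(A)}$, with involution $\sigma$ and Jacobian $J$. It is ramified at $c$.
The set $\Lambda_A$ is the group of morphisms $R:D\to E$ with $R\circ\sigma=-R$. The kernel
of the natural homomorphism $\Lambda_A\to\Hom_K(J,E)$ consists of the constant morphisms in
$\Lambda_A$. So this kernel is killed by $2$ and does not contain $P$. Since $\Hom_K(J,E)$
is free of finite rank, it suffices to show that its rank is at most one.

\medskip\noindent\emph{Step 1: passage to a $p$-adic field.}
Choose a finitely generated ring $\calR\subseteq K$ over which $C$ extends to a smooth
projective curve $\calC$ and $A$ extends to a finite morphism $\calC\to\PP^1_\calR$. After
enlarging $\calR$, the points of $C$ above $0$, $1$ and $\infty$ extend to pairwise
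disjoint sections. We may also assume that the divisors $A^*(0)$, $A^*(1)$ and
$A^*(\infty)$ are sums of these sections, with the same multiplicities as on $C$.

For almost all $p$, the ring $\calR$ embeds in the valuation ring of $\overline{\Q}_p$.
Indeed, by Noether normalisation some $\calR[1/n]$ is finite over a polynomial ring over
$\Z[1/n]$, and for $p\nmid n$ we can send the variables to algebraically independent
elements of $\Z_p$. Fix any such $p$ not dividing $2d$.

All of $\Hom_K(J,E)$ is defined over a finitely generated field containing $\calR$. The
embedding extends to this field, with image in a finite extension $M$ of $\Q_p$. Enlarge
$M$ so that it contains $\sqrt{-p}$ and $p^{1/d}$ and so that $E$ has multiplicative
reduction. From now on we work over $M$. The curve $D$ has a rational point above $c$, so
by Lemma~\ref{toric}(a) it remains to prove $\dim\TT(J)\le1$.

\medskip\noindent\emph{Step 2: the genus count.}
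The function field of $D$ is $M(C)(\eta)$, where
\[ \eta^2=-pf(A)=A(A-1)(1-pA). \]
Let $b$ be the number of zeros of odd order of $A(A-1)$ on $C$. Since $d$ is odd, $b>0$.
The cover $D\to C$ has at most $b+d+1$ geometric branch points, so
\begin{equation}\label{g0}
 g(D)\le 2g(C)-1+(b+d+1)/2 .
\end{equation}

By resolution of singularities for arithmetic surfaces (see \cite[8.3.4]{Liu}), $D$ has a
regular projective model $\calD$ on which both $D\to C$ and the function $pA$ extend to
morphisms $\calD\to\calC$ and $\calD\to\PP^1$. Both are surjective. Hence the geometric
special fibre of $\calD$ has a component on which the first is non-constant, and a component
on which the second is non-constant. Call their normalisations $D_1$ and $D_2$. Recall that
a curve over $\overline{\mathbb{F}}_p$ has genus at least that of any curve it covers.

On $D_1$, the function $A$ is non-constant and $pA=0$. In particular, the two components
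are distinct. The equation for $\eta$ becomes $\eta^2=A(A-1)$. So $D_1$ maps onto a double
cover of the special fibre of $\calC$ with $b$ branch points, and
\begin{equation}\label{g1}
 g(D_1)\ge 2g(C)-1+b/2 .
\end{equation}

On $D_2$, the function $pA$ is non-constant and $1/A=p/(pA)=0$. So $D_2$ is mapped to the
reduction $\bar c$ of $c$. Near $\bar c$ we have $A=us^{-d}$, where $s$ is a local equation
of the section $c$ and $u$ is a unit. Then $u$ restricts to a constant $\alpha\ne0$ on
$D_2$. With $\zeta=p^{1/d}/s$, we find on $D_2$ that
\[ pA=\alpha\zeta^d \qquad\text{and}\qquad (\eta/A)^2=(1-1/A)(1-pA)=1-\alpha\zeta^d . \]
The first equation shows that $\zeta$ is non-constant. By the second, $D_2$ covers the
curve $Y^2=1-\alpha X^d$. As $p\nmid 2d$, this gives
\begin{equation}\label{g2}
 g(D_2)\ge (d-1)/2 .
\end{equation}
Inserting \eqref{g0}, \eqref{g1} and \eqref{g2} in Lemma~\ref{toric}(b) yields
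$\dim\TT(J)\le1$.
\end{proof}

\section{First version of the Main Theorem}

In this section we prove the theorem under a hypothesis on Pfister forms. In \cite{Dem} the
subfield $F$ is taken to be maximal, which we do not require.

\begin{mtheorem}[Demeyer]\label{main1}
Let $(K,v)$ be a valued field with valuation ring $\calO$, value group $\Gamma$ and residue
field $k$. Suppose that:
\begin{enumerate}[(i)]
\item $k$, and hence $K$, has characteristic zero;
\item $\Gamma\neq2\Gamma$;
\item for some subfield $F\subseteq\calO$ and some $q\ge0$, there is a $q$-fold Pfister
form $Q$ over $F$ which is anisotropic over $k$, while all $(q+2)$-fold Pfister forms over
finite extensions of the rational function field $F(X)$ are isotropic.
\end{enumerate}
If $C$ is a curve over $K$ with $C(K)\ne\emptyset$, then $\Z$ has a diophantine model over
$K(C)$, with coefficients in a finitely generated subfield.
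\end{mtheorem}

\subsection{The elliptic curve}

Choose $T\in K$ with $v(T)$ positive and odd. By Riemann--Roch, there is a function
$Z\in K(C)$ whose only pole is a rational point, with odd order $d=2g(C)+1$. Put
\[ A=T^{-2}Z \qquad\text{and}\qquad B=T^{-2}+Z. \]
Fix a prime $p$ for which Theorem~\ref{rankone} holds for both $A$ and $B$, and let $E$ be
the curve \eqref{curve}. Define
\[
 L_0=K(Z)\big(\sqrt{f(A)},\sqrt{f(B)}\big)\ \subseteq\
 L=K(C)\big(\sqrt{f(A)},\sqrt{f(B)}\big).
\]
Since $[K(C):K(Z)]=d$ is odd and $[L_0:K(Z)]$ divides $4$, we have $[L:L_0]=d$.

Write $Z=z^{-2}$, and let $(\Omega,w)$ be the henselisation of $K(z)$ for the Gauss
extension of $v$. It has value group $\Gamma$ and residue field $k(z)$. The units $T^2A$
and $T^2B$ have residues $z^{-2}$ and $1$, so $T^6f(A)$ and $T^6f(B)$ have residues
$z^{-6}$ and $1$. By Hensel's Lemma they are squares in $\Omega$, and we may regard $L_0$
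as a subfield of $\Omega$. Choose the signs of the square roots so that $T^3\sqrt{f(A)}$
and $T^3\sqrt{f(B)}$ have residues $z^{-3}$ and $1$. Finally, put
\[
 P_1=\big(A,\sqrt{f(A)}\big),\qquad P_2=\big(B,\sqrt{f(B)}\big),\qquad
 G=\Z P_1+\Z P_2\subseteq E(L_0).
\]
The coordinates of a point $R\neq\ellzero$ are written $x(R)$ and $y(R)$.

\begin{lemma}\label{leading}
Let $R=mP_1+nP_2$ with $(m,n)\ne(0,0)$. Then $R\ne\ellzero$, and $T^3y(R)$ is a unit for
$w$ with residue $(mz+n)^{-3}$.
\end{lemma}

\begin{proof}
The points are defined over a finite extension of $\Q(z,T)$. On this field $w$ is discrete,
because it is trivial on $\Q(z)$ and $w(T)>0$. The curve $E$ has good reduction, and both
$P_i$ reduce to $\ellzero$, so we may compute in the formal group
(see \cite[IV.1 and VII.2.2]{Sil}). In the parameter $t=x/y$, the group law is addition up
to terms of degree at least $2$, and $y=t^{-3}(1+O(t))$. Now $t(P_1)/T$ and $t(P_2)/T$ have
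residues $z$ and $1$. Therefore $t(R)/T$ has residue $mz+n\neq0$.
\end{proof}

\subsection{The model of $\Z\times\Z$}

We encode the points of $E(L)$ as the triples $(x,y,1)$ and $(0,1,0)$, and identify $L$
with a power of $K(C)$. For the rest of this section, diophantine means diophantine over
$K(C)$. The group law is diophantine, and so is $\Lambda_A$ by its definition. With $N$ as
in Theorem~\ref{rankone},
\[ \Z P_1=\bigcup_{j=0}^{N-1}\,(jP_1+N\Lambda_A). \]
Hence $\Z P_1$ is diophantine. The same holds for $\Z P_2$, and therefore for $G$.

By Lemma~\ref{leading}, $P_1$ and $P_2$ form a basis of $G\cong\Z\times\Z$. Define a
relation on $G$ by
\[ (mP_1+nP_2)\parallel(m'P_1+n'P_2)\iff mn'=m'n. \]

\begin{prop}\label{model}
If $\parallel$ is diophantine, then $n\mapsto nP_1$ is a diophantine model of $\Z$.
\end{prop}

\begin{proof}
Only multiplication remains to be defined. We have $lm=n$ if and only if some $S\in\Z P_2$
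satisfies
\[ (P_1+P_2)\parallel(mP_1+S)\qquad\text{and}\qquad(lP_1+P_2)\parallel(nP_1+S). \]
Indeed, the first condition says $S=mP_2$, and the second then says $lm=n$.
\end{proof}

\subsection{The quadratic form}

The relation $R\parallel R'$ holds whenever $R$ or $R'$ is $\ellzero$, and isotropy over
$L$ is an existential condition on the coefficients of a form. So the next theorem shows
that $\parallel$ is diophantine, and completes the proof of Main Theorem~\ref{main1}.

\begin{theorem}\label{parallel}
For non-zero $R,R'\in G$, we have $R\parallel R'$ if and only if
\begin{equation}\label{pfister}
 \form{1,y(R)}\otimes\form{1,y(R')}\otimes Q
\end{equation}
is isotropic over $L$.
\end{theorem}

\begin{proof}
If $R\parallel R'$, then $R$ and $R'$ are integer multiples of one non-zero point $S\in G$.
So \eqref{pfister} is a $(q+2)$-fold Pfister form over the subfield $F(x(S),y(S))$ of $L$.
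This field is finite over $F(y(S))$, and $y(S)$ is transcendental over $F$ because
$w(y(S))\ne0$. By (iii), the form is isotropic.

Now let $R=mP_1+nP_2$ and $R'=m'P_1+n'P_2$ with $mn'\ne m'n$. By symmetry we may assume
$m\ne0$. Put $u=T^6y(R)y(R')$. Over $L_0$, the form \eqref{pfister} is isometric to
\begin{equation}\label{pfister2}
 \form{1,y(R)}\otimes\form{1,u}\otimes Q .
\end{equation}
By Lemma~\ref{leading}, $u$ is a unit with residue $\bar u=(mz+n)^{-3}(m'z+n')^{-3}$. This
function has order $-3$ at the place $z=-n/m$ of $k(z)$, whose residue field is $k$. By
Lemma~\ref{residue}, the form $\form{1,\bar u}\otimes Q$ is anisotropic over $k(z)$. Since
$w(y(R))=-3v(T)$ is odd, the same lemma shows that \eqref{pfister2} is anisotropic over
$\Omega$, and hence over $L_0$. As $[L:L_0]$ is odd, it is anisotropic over $L$ by
Springer's Theorem.
\end{proof}

\section{The conditions of the Main Theorem}\label{sec-cond}

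It remains to pass to the cohomological hypothesis and to remove the rational point. One
finite extension of $K$ does both.

\subsection{Galois cohomology}

For a field $F$ of characteristic zero, $\cd_2(F)$ is the least $q\geq 0$ such that
$H^{q+1}(F',\mu_2)$ vanishes for every finite extension $F'/F$, or $\infty$ if there is
none. We use two known facts.
\begin{enumerate}
\item[(C1)] If $\cd_2(F)$ is finite, then
$\cd_2(F')\le\cd_2(F)+\operatorname{trdeg}(F'/F)$ for every extension $F'/F$, with equality
when $F'/F$ is finite (see \cite[II.4.1 and II.4.2]{Ser}).
\item[(C2)] $H^n(F,\mu_2)\ne0$ if and only if some $n$-fold Pfister form over $F$ is
anisotropic.
\end{enumerate}
Fact (C2) follows from the Milnor Conjectures, proved in \cite{Voe,OVV}. They give
$H^n(F,\mu_2)\cong I^n/I^{n+1}$, where $I$ is the fundamental ideal of the Witt ring. The
$n$-fold Pfister forms generate $I^n$. The isotropic ones are zero in the Witt ring, and
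the anisotropic ones lie outside $I^{n+1}$ by the Arason--Pfister Hauptsatz
(see \cite[X.1.7 and X.5.1]{Lam}).

\subsection{Second version of the Main Theorem}

\begin{mtheorem}[Demeyer]\label{main2}
Let $(K,v)$ satisfy conditions (i) and (ii) of Main Theorem~\ref{main1}. Let $F$ be a
maximal subfield of $\calO$, or more generally any subfield of $\calO$ over which $k$ is
algebraic. Suppose that $\cd_2(F)=\cd_2(k)<\infty$. Then, for every curve $C$ over $K$, the
ring $\Z$ has a diophantine model over $K(C)$, with coefficients in a finitely generated
subfield.
\end{mtheorem}

\begin{proof}
If the residue of $x\in\calO$ is transcendental over $F$, then $F(x)\subseteq\calO$. So $k$
is indeed algebraic over a maximal subfield. Extend $v$ to an algebraic closure $\bar K$.
The residue map sends the algebraic closure $\bar F\subseteq\bar K$ of $F$ isomorphically
onto the residue field $\bar k$ of $\bar K$. We identify these two fields.

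Put $q=\cd_2(k)$. Choose a finite extension $K_1/K$ with $C(K_1)\ne\emptyset$. Its residue
field $k_1$ has $\cd_2(k_1)=q$ by (C1). By (C2), there is an anisotropic $q$-fold Pfister
form $Q$ over some finite extension $k_2/k_1$. Let $F'=F(\alpha)\subseteq k_2$ be generated
over $F$ by the coefficients of $Q$, and put $K'=K_1(\alpha)$. We check that
Main Theorem~\ref{main1} applies to $K'$, $F'$ and $Q$. Condition (i) is clear.

For (ii), let $\Gamma'$ be the value group of $K'$. If $\Gamma'=2\Gamma'$, then the finite
group $\Gamma'/\Gamma$ has odd order. Half of an element of $\Gamma$ then lies in $\Gamma$,
contrary to assumption.

For (iii), let $K_1\hens\subseteq\bar K$ be the henselisation of $K_1$. Hensel's Lemma,
applied to minimal polynomials over $F$, shows that $k_1\subseteq K_1\hens$. Hence
$[K_1\hens(\alpha):K_1\hens]\le[k_1(\alpha):k_1]$, so the residue field of
$K_1\hens(\alpha)$ is exactly $k_1(\alpha)$. The residue field of $K'$ is therefore
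contained in $k_2$, and $Q$ is anisotropic over it. By (C1), every finite extension of
$F'(X)$ has $\cd_2\le q+1$. By (C2), all $(q+2)$-fold Pfister forms over such a field are
isotropic.

We obtain a diophantine model of $\Z$ over $K'(C)$. This is a finite extension of $K(C)$,
so Section~\ref{sec-dioph} gives a model over $K(C)$.
\end{proof}

\section{Coefficient field}

In Main Theorem~\ref{main1}, the coefficients can be taken in the field generated over $\Q$
by $T$, $Z$ and the coefficients of $Q$, as in \cite{Dem}. Indeed, $E$ is defined over
$\Q$, and $Z$ can serve as the non-square $\nu$. Moreover, $f(A)$ and $f(B)$ are coprime
squarefree cubics in $Z$ and $d$ is odd. So $L/K(C)$ has the basis
$1,\sqrt{f(A)},\sqrt{f(B)},\sqrt{f(A)}\sqrt{f(B)}$, whose structure constants lie in
$\Q(T,Z)$. In Main Theorem~\ref{main2}, one takes the coordinates of these coefficients in
a basis of $K'/K$, together with the structure constants of that basis.

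\section{Examples}

We recall two of the applications given in \cite{Dem}.

\begin{example}
If $K$ is as in Main Theorem~\ref{main2}, then HTP has a negative answer for every finitely
generated transcendental extension $L/K$, for a suitable finitely generated coefficient
field.
\end{example}

\begin{proof}
Let $Z_1,\dots,Z_n$ be a transcendence basis. Extend $v$ to $K(Z_1,\dots,Z_{n-1})$ with
residue field $k$ and lexicographically ordered value group $\Z^{n-1}\times\Gamma$. Extend
it further to the algebraic closure $K'$ of this field in $L$. The last extension is
finite, so $K'$ satisfies the hypotheses of Main Theorem~\ref{main2} with the same $F$.
Finally, $L$ is the function field of a curve over $K'$.
\end{proof}

\begin{example}
Main Theorem~\ref{main2} applies to $F(T)$ and $F((T))$ with the $T$-adic valuation,
whenever $F$ has characteristic zero and $\cd_2(F)<\infty$. For $F=\C$, condition (iii) of
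Main Theorem~\ref{main1} holds with $q=0$ and $Q=\form{1}$ by Tsen's theorem, so
Section~\ref{sec-cond} is not needed. Thus HTP has a negative answer for $\C(T,Z)$ and for
$\C((T))(Z)$, with coefficients in $\Q(T,Z)$.
\end{example}

\end{document}
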